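# A short proof of the quantum Doob–Meyer decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Łuczak proved that if $X$ is a noncommutative $L^p$-martingale with $p>2$, then $|X|^2$ is the sum of a martingale and an increasing process. His proof uses the Burkholder–Gundy inequality of Pisier and Xu and Junge's dual Doob inequality. We give a proof from first principles whose main estimate is a one-line telescoping inequality. It also covers $p=2$. A separate short argument, based on Markov's inequality for polynomials, shows that the increasing process lies in $L^{p/2}$. No martingale inequality is quoted.

## 1. Introduction

Let $\mathcal A$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Let $(\mathcal A_t)_{t\ge0}$ be an increasing family of von Neumann subalgebras, with $\tau$-preserving conditional expectations $E_t$. Write $L^p=L^p(\mathcal A,\tau)$ and $|x|^2=x^*x$.

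A family $(X(t))_{t\ge0}$ in $L^p$ is *adapted* if $E_tX(t)=X(t)$ for all $t$. It is an *$L^p$-martingale* if $E_sX(t)=X(s)$ for $s\le t$, and *increasing* if $X(s)\le X(t)$ for $s\le t$.

**Theorem 1.** *Let $X$ be an $L^2$-martingale. There is an adapted increasing process $A$ in $L^1$, with $A(0)=0$, such that:*

**(a)** *$M=|X|^2-A$ is a martingale;*

**(b)** *if $X$ is an $L^p$-martingale with $2\le p<\infty$, then*
$$\|A(t)-A(s)\|_{p/2}\le 10p^2\,\|X(t)-X(s)\|_p^2\qquad(s\le t).$$

Since $L^p\subset L^2$ for $p>2$, part (a) contains Łuczak's theorem [Ł, Theorem 5]. Its complete proof is in Section 2.

Łuczak's construction also gives two properties that are not in his statement: $A$ takes values in $L^{p/2}$, and it is right-continuous there. Both follow from (b), because he assumes a right-continuous filtration, for which $X$ is right-continuous in $L^p$. Theorem 1 itself needs no continuity assumption.

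### Previous results

Barnett, Streater and Wilde obtained the decomposition under a weak compactness hypothesis called class $D$; see the account in [Ł, §4]. Barnett and Wilde [BW] treated Itô–Clifford $L^2$-martingales.

Łuczak verified the compactness hypothesis for $p>2$ by combining the main theorems of [PX] and [J]. He then followed Rao's method [Rao]: take limits along dyadic partitions of each unit interval, glue the intervals, and use right-continuity to reach non-dyadic times.

The shortest route I know in the literature replaces those two theorems by one half of the noncommutative Burkholder inequality of Junge and Xu [JX1]. It then takes weak limits over all finite partitions, as Junge and Perrin [JP] do to construct brackets. This route still rests on an $L^p$ martingale inequality.

Randrianantoanina [Ran] found the optimal order of the constant in that inequality. Jiao, Osękowski and Wu [JOW] gave simpler proofs of the Burkholder–Gundy and Doob inequalities, using Cuculescu projections and good-$\lambda$ estimates. The dual Doob inequality is easier for exponents between $1$ and $2$, where operator monotonicity of fractional powers is available [J, SZ]. Jekel, Kemp and Nikitopoulos [JKN] construct quadratic variations for $L^2$-martingales that can be approximated by norm-continuous ones.

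### What is new

The contribution is the proof.

1. Existence is proved by expanding one square for a bounded martingale and using the density of $\mathcal A$ in $L^2$. It needs no Burkholder or Doob inequality, operator monotonicity, dyadic gluing or right-continuity. It also removes the restriction $p>2$ in [Ł].
2. The bound in (b) has the same order in $p$ as the one given by [Ran]. Here it comes from comparing a scalar polynomial with its derivative at $0$. I have not seen this argument before.

The telescoping step is the quadratic case of Garsia's classical argument [G]; compare [J, SZ]. The passage to the limit follows the ideas of [Rao] and [JP]. Section 4 adds short proofs of Łuczak's theorems on the existence of stochastic integrals and on uniqueness.

Besides the spectral theorem and the basic properties of conditional expectations, we use these standard facts: Hölder's inequality and $L^p$ duality; $\tau(ab)\ge0$ for $a,b\ge0$; and the identification of $L^1$ with the normal functionals on $\mathcal A$.

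## 2. Proof of the decomposition

For a finite set $\pi=\{0=t_0<\dots<t_n\}$ and $x\in L^2$, put $x_k=E_{t_k}x$ and $y_k=|x_k|^2$. Expanding the square gives
$$a_k:=E_{t_{k-1}}|x_k-x_{k-1}|^2=E_{t_{k-1}}(y_k-y_{k-1}).\tag{1}$$
Set $S_0=0$, $S_k=a_1+\dots+a_k$ and $Q_\pi(x)=S_n\ge0$. Then
$$\tau(Q_\pi(x))\le\|x\|_2^2,\qquad Q_\pi(x+z)\le2Q_\pi(x)+2Q_\pi(z).\tag{2}$$
The first inequality follows by summing the traces in (1). The second follows from $|u+v|^2\le2|u|^2+2|v|^2$.

**Lemma 2.** *Fix $x\in L^2$. For $b\in\mathcal A$ with $0\le b\le1$,*
$$\sup_\pi\tau(bQ_\pi(x))\to0\quad\text{as }\tau(b)\to0.$$

*Proof.* Let $z\in\mathcal A$, and form $y_k,a_k,S_k$ from $z$. Since $S_k\in\mathcal A_{t_{k-1}}$ and $S_k\ge S_{k-1}$, identity (1) gives
$$\tau(S_k^2-S_{k-1}^2)\le2\tau(S_ka_k)=2\tau\big(S_k(y_k-y_{k-1})\big)\le2\tau(S_ky_k-S_{k-1}y_{k-1}).$$
Summing over $k$ yields $\|S_n\|_2^2\le2\tau(S_ny_n)\le2\|S_n\|_2\|z\|_\infty^2$. Hence $\|Q_\pi(z)\|_2\le2\|z\|_\infty^2$.

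Now write $x=z+(x-z)$. By (2) and Cauchy–Schwarz,
$$\tau(bQ_\pi(x))\le4\|z\|_\infty^2\,\tau(b)^{1/2}+2\|x-z\|_2^2.$$
The right side does not depend on $\pi$, and its last term can be made arbitrarily small by the choice of $z$. ∎

*Proof of Theorem 1(a).* Put $A_\pi(t)=Q_\pi(X(t))$, and direct the sets $\pi$ by inclusion. By (2), the positive functional $b\mapsto\tau(bA_\pi(t))$ on $\mathcal A$ has norm at most $\|X(t)\|_2^2$. By the Banach–Alaoglu and Tychonoff theorems, there is a single subnet along which these functionals converge weak\* for every $t$. Call the limits $\varphi_t$.

If $1\ge b_i\downarrow0$, then $\tau(b_i)\to0$, so $\varphi_t(b_i)\to0$ by Lemma 2. Thus $\varphi_t$ is normal and has a density $A(t)\in L^1$. In other words, $A_\pi(t)\to A(t)$ weakly in $L^1$ along the subnet.

Fix $s\le t$. Eventually $\pi$ contains both $s$ and $t$, and then
$$A_\pi(t)=\sum_{0<t_k\le t}E_{t_{k-1}}\big(|X(t_k)|^2-|X(t_{k-1})|^2\big),$$
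and likewise for $s$. Consequently
$$\begin{gathered}
A_\pi(0)=0,\qquad E_tA_\pi(t)=A_\pi(t),\qquad A_\pi(s)\le A_\pi(t),\\
E_sA_\pi(t)-A_\pi(s)=E_s|X(t)|^2-|X(s)|^2.
\end{gathered}$$
Conditional expectations are weakly continuous and the positive cone is weakly closed, so all four relations pass to $A$. They say that $A$ starts at $0$, is adapted and increasing, and that $|X|^2-A$ is a martingale. ∎

This completes the proof of Łuczak's theorem.

## 3. The bound in $L^{p/2}$

Let $m\ge2$ be an integer. For positive $U,V\in\mathcal A$, the inequalities of Hölder and Young give $m\tau(U^{m-1}V)\le(m-1)\tau(U^m)+\tau(V^m)$. Equivalently,
$$\tau(V^m)-\tau(U^m)\ge m\,\tau\big(U^{m-1}(V-U)\big).\tag{3}$$
In particular, $\tau(U^m)\le\tau(V^m)$ when $0\le U\le V$.

Markov's inequality [BE, §5.1] states that a real polynomial $h$ of degree at most $m$ satisfies $\max_{[-1,1]}|h'|\le m^2\max_{[-1,1]}|h|$. Applied to $h(v)=2g(\frac{1+v}2)-\beta$, it gives
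$$\deg g\le m,\quad 0\le g\le\beta\text{ on }[0,1]\quad\Longrightarrow\quad g'(0)\le m^2\beta.\tag{4}$$
Markov's inequality affects only the constant in (b). With some finite constant in place of $m^2$, (4) holds simply because these polynomials lie in a finite-dimensional space.

**Lemma 3.** *For $x\in\mathcal A$ and every integer $m\ge2$, we have $\|Q_\pi(x)\|_m\le m^2\|x\|_{2m}^2$.*

*Proof.* Put $\alpha=\|S_n\|_m$ and $\beta=\|x\|_{2m}^2$, so that $\|y_n\|_m\le\beta$. We may assume $\alpha,\beta>0$. For $0\le u\le1$ define
$$W_k=\frac{1-u}{\alpha}S_k+\frac u\beta\,y_k,\qquad V_k=\frac{1-u}{\alpha}S_k+\frac u\beta\,y_{k-1},$$
and
$$g(u)=mu\sum_{k=1}^n\tau(V_k^{m-1}a_k).$$
Then $g$ is a polynomial of degree at most $m$, and $g\ge0$ on $[0,1]$.

We have $V_k\in\mathcal A_{t_{k-1}}$ and $V_k\ge W_{k-1}\ge0$. So by (1) and (3),
$$\begin{aligned}
\frac{mu}\beta\,\tau(V_k^{m-1}a_k)&=m\,\tau\big(V_k^{m-1}(W_k-V_k)\big)\\
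&\le\tau(W_k^m)-\tau(V_k^m)\le\tau(W_k^m)-\tau(W_{k-1}^m).
\end{aligned}$$
The triangle inequality gives $\|W_n\|_m\le1$. Summing over $k$ therefore shows that $g\le\beta$ on $[0,1]$.

On the other hand, (3) with $U=S_k$ and $V=S_{k-1}$ gives
$$g'(0)=\alpha^{1-m}\sum_k m\,\tau(S_k^{m-1}a_k)\ge\alpha^{1-m}\sum_k\tau(S_k^m-S_{k-1}^m)=\alpha.$$
By (4), $\alpha\le m^2\beta$. ∎

The remaining exponents follow by Marcinkiewicz's truncation argument, which we write out.

*Proof of Theorem 1(b).* We claim that
$$\|Q_\pi(x)\|_{p/2}\le10p^2\|x\|_p^2\qquad(x\in L^p).\tag{5}$$
For $p=2$ this follows from (2). Otherwise put
$$r=p/2>1,\qquad m=\lceil r\rceil+1,\qquad y=|x|^2,\qquad T=Q_\pi(x)/(2m^2).$$
For $\lambda>0$ let $e=1_{[0,\lambda]}(y)$ and $e^\perp=1-e$. Then $xe\in\mathcal A$. Set $T_1=Q_\pi(xe)/m^2$ and $T_2=Q_\pi(xe^\perp)/m^2$. By (2) and Lemma 3,
$$T\le T_1+T_2,\qquad\tau(T_1^m)\le\tau(y^me),\qquad\tau(T_2)\le\tau(ye^\perp).$$

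Since $v-\lambda\le\lambda^{1-m}v^m$ for all real $v\ge0$, we have $T-\lambda\le\lambda^{1-m}T_1^m+T_2$. The right side is positive. Taking the trace against $1_{(\lambda,\infty)}(T)$ therefore gives
$$\tau\big((T-\lambda)_+\big)\le\lambda^{1-m}\tau\big(y^m1_{[0,\lambda]}(y)\big)+\tau\big(y1_{(\lambda,\infty)}(y)\big).$$
Multiply by $\lambda^{r-2}$ and integrate over $(0,\infty)$. By Tonelli's theorem and $m-r\ge1$,
$$\frac{\tau(T^r)}{r(r-1)}\le\Big(\frac1{m-r}+\frac1{r-1}\Big)\tau(y^r)\le\frac r{r-1}\,\tau(y^r).$$
Thus $\|Q_\pi(x)\|_r\le2m^2r^{2/r}\|x\|_p^2$. As $m\le3p/2$ and $r^{2/r}<2.1$, this proves (5).

If $s\le t$ both belong to $\pi$, then $A_\pi(t)-A_\pi(s)=Q_\pi(X(t)-X(s))$. Let $q$ be the exponent conjugate to $p/2$. Applying (5) and passing to the limit, we get
$$\big|\tau\big(b(A(t)-A(s))\big)\big|\le10p^2\|X(t)-X(s)\|_p^2\,\|b\|_q\qquad(b\in\mathcal A).$$
Part (b) follows by duality. ∎

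**Remark.** The proof of Lemma 3 applies to any bounded positive adapted sequence $(y_k)$ with $a_k=E_{t_{k-1}}(y_k-y_{k-1})\ge0$, and any $\beta\ge\|y_n\|_m$. Taking $y_k=E_{t_k}(b_1+\dots+b_k)$ with $0\le b_k\in\mathcal A$ gives
$$\Big\|\sum_kE_{t_{k-1}}b_k\Big\|_m\le m^2\Big\|\sum_kb_k\Big\|_m.$$
This is Junge's dual Doob inequality for integer exponents, with a constant of the optimal order [JX2].

## 4. Stochastic integrals and uniqueness

This section is not needed for Theorem 1. It proves two other theorems of [Ł] under weaker hypotheses.

Following [Ł], call a process $f$ *Segal continuous* if, for all $T,\varepsilon>0$, there are a projection $e\in\mathcal A$ with $\tau(e^\perp)<\varepsilon$ and a $\delta>0$ such that
$$\|e(f(t)-f(s))\|_\infty\le\varepsilon,\qquad\|(f(t)-f(s))e\|_\infty\le\varepsilon$$
whenever $s,t\in[0,T]$ and $|t-s|<\delta$. Call $f$ *weakly Segal continuous* if only $\|e(f(t)-f(s))e\|_\infty\le\varepsilon$ is required. Write $\Delta_kX=X(t_k)-X(t_{k-1})$.

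The next result is [Ł, Theorem 1], proved there for $L^p$-martingales with $p>2$.

**Proposition 4.** *Let $X$ be an $L^2$-martingale. Let $f$ be an adapted, Segal continuous, $\mathcal A$-valued process that is norm-bounded on bounded intervals. As the mesh of a partition $\pi$ of $[0,t]$ tends to $0$, the sums*
$$I_\pi=\sum_k(\Delta_kX)f(t_{k-1})$$
*converge in $L^2$. Their limits $I(t)$ form a martingale, which is $L^2$-continuous if $X$ is $L^2$-continuous or Segal continuous. The same holds for the sums $\sum_kf(t_{k-1})\Delta_kX$.*

*Proof.* Fix $T\ge t$, let $K=\sup_{s\le T}\|f(s)\|_\infty$, and take $e,\delta$ for $f$ as in the definition. Suppose $\pi$ refines a partition $\sigma$ of mesh less than $\delta$. Then $I_\pi-I_\sigma=\sum_k(\Delta_kX)g_k$, where
$$g_k\in\mathcal A_{t_{k-1}},\qquad\|g_k\|_\infty\le2K,\qquad\|eg_k\|_\infty\le\varepsilon.$$
Splitting $g_k=eg_k+e^\perp g_k$ gives $g_kg_k^*\le2\varepsilon^2+8K^2e^\perp$. Martingale differences are orthogonal, so
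$$\begin{aligned}
\|I_\pi-I_\sigma\|_2^2&=\sum_k\tau\big(g_kg_k^*\,E_{t_{k-1}}|\Delta_kX|^2\big)\\
&\le2\varepsilon^2\|X(t)\|_2^2+8K^2\tau\big(e^\perp Q_\pi(X(t))\big).
\end{aligned}$$
By Lemma 2, this tends to $0$ with $\varepsilon$, uniformly in $\pi$. Comparing two partitions with their common refinement proves convergence.

Using partitions that contain a given $s\le t$, we obtain
$$E_sI(t)=I(s),\qquad\|I(t)-I(s)\|_2\le K\|X(t)-X(s)\|_2.$$
For the continuity statement it remains to show that a Segal continuous $X$ is $L^2$-continuous. Take $e,\delta$ for $X$, and let $d=X(t)-X(s)$ with $s\le t\le T$ and $t-s<\delta$. Then $d$ is the image of $X(T)$ under the orthogonal projection $E_t-E_s$. Splitting $d=de+de^\perp$ gives
$$\|d\|_2^2=\tau(X(T)^*d)\le\varepsilon\|X(T)\|_1+\|X(T)e^\perp\|_2\|X(T)\|_2,$$
which tends to $0$ with $\varepsilon$. The last assertion follows by taking adjoints. ∎

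The next result is [Ł, Theorem 9], stated there for $\mathcal A$-valued Segal continuous martingales.

**Proposition 5.** *For an $L^2$-martingale $X$, there is at most one decomposition $|X|^2=M+A$ in which $A$ is increasing, $A(0)=0$, and $M$ is a weakly Segal continuous $L^1$-martingale.*

*Proof.* Given two such decompositions, $N=A-A'=M'-M$ is a martingale with $N(0)=0$. It is weakly Segal continuous, as one sees by intersecting the two projections.

Fix $t>0$ and $z\in\mathcal A$ with $\|z\|_\infty\le1$, and put $D=A(t)+A'(t)$. Take $e,\delta$ for $N$ on $[0,t]$, and a partition of mesh less than $\delta$. The elements $h_k=(E_{t_k}-E_{t_{k-1}})z$ satisfy
$$\tau(zN(t))=\sum_k\tau(h_k\Delta_kN),\qquad\|h_k\|_\infty\le2,\qquad\sum_k\|h_k\|_2^2\le1.$$

Split $\Delta_kN$ into $e(\Delta_kN)e$ and a remainder. For the first part,
$$\sum_k\|e(\Delta_kN)e\|_2^2\le\varepsilon\sum_k\|\Delta_kN\|_1\le\varepsilon\,\tau(D).$$
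For the remainder, Hölder's inequality shows that every positive $a\in L^1$ satisfies
$$\|a-eae\|_1\le2\|e^\perp a\|_1\le2\,\tau(e^\perp a)^{1/2}\tau(a)^{1/2}.$$
Apply this to the increments of $A$ and $A'$, and use Cauchy–Schwarz on both parts. The result is
$$|\tau(zN(t))|\le\tau(D)^{1/2}\big(\varepsilon^{1/2}+4\,\tau(e^\perp D)^{1/2}\big).$$
The right side tends to $0$ with $\varepsilon$. Since $z$ was arbitrary, $N(t)=0$. ∎
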